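\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\us}{\underline{s}}
\newcommand{\os}{\overline{s}}
\newcommand{\uPsi}{\underline{\Psi}}
\newcommand{\oPsi}{\overline{\Psi}}

\begin{document}

\title{The Exact Sub-Packetization Exponent of\\ Uniform Minimum Storage Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $[n,k,d]$ minimum storage regenerating (MSR) code stores $\alpha$ symbols per node. It rebuilds a failed node from $d$ helpers, each of which sends $\alpha/r$ symbols, where $r=d-k+1$. Wang, Tamo and Bruck constructed such codes with $k=(r+1)\log_r\alpha$, and it is conjectured that no linear MSR code does better by more than an additive constant.

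We prove that every linear MSR code, over any field, satisfies
\[
k\le (r+1)\log_r\alpha+1+r\Delta .
\]
Here $\Delta\ge0$ is a \emph{defect}, which measures how unevenly certain matrix algebras attached to the repair scheme expand subspaces. The defect vanishes for a class of codes that we call \emph{uniform}. This class contains all optimal-access codes, all codes with diagonal encoding matrices, and the Wang--Tamo--Bruck codes. The conjecture therefore holds for uniform codes, for every $r$ and $\alpha$, and the bound is tight to within one node when $\alpha$ is a power of $r$. We also show that the natural strengthening of the bound to subspaces is false, for every $r$, in the setting in which our proof works. The conjecture for codes of positive defect remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A distributed storage system protects a file by encoding it across $n$ nodes. With a maximum distance separable (MDS) code, any $k$ nodes determine the file, and the storage overhead is as small as possible. The most common event in such a system is the loss of one node. Dimakis et al.~\cite{DGWWR10} showed that if each node holds $\alpha$ symbols and $d$ helpers send equal amounts, then each helper must send at least $\alpha/(d-k+1)$ symbols. Throughout, we write
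\[
r=d-k+1\ge2,
\]
and all logarithms are to base $r$ unless another base is shown.

In this paper, an $[n,k,d]$ \emph{MSR code} over a field $\F$ is a systematic linear code with two properties:
\begin{enumerate}
\item[(a)] any $k$ nodes determine the file of $k\alpha$ symbols;
\item[(b)] each systematic node is a linear function of $\alpha/r$ linear combinations sent by each of any $d$ other nodes.
\end{enumerate}
These are the systematic-repair codes of~\cite{GFV16}. Our bounds therefore also apply to codes that repair their parity nodes optimally.

The parameter $\alpha$ is called the \emph{sub-packetization}. Goparaju, Fazeli and Vardy~\cite{GFV16} showed that a finite $\alpha$ suffices for all $[n,k,d]$, and asked about lower bounds. We consider the sharp form of that question: \emph{given $r$ and $\alpha$, how large can $k$ be?}

\subsection{Previous Work}

Wang, Tamo and Bruck~\cite{WTB12} constructed codes with $d=n-1$ and
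\begin{equation}\label{eq:wtb}
k=(r+1)\log\alpha
\end{equation}
whenever $\alpha$ is a power of $r$. Li, Wang, Hu and Ye~\cite{LWHY23} obtained $\alpha=r^{\lceil n/(r+1)\rceil}$ for every $d$, with optimal repair of all nodes.

Tamo, Wang and Bruck~\cite{TWB14} gave the first upper bounds on $k$. They proved tight bounds for two families: $k\le r\log\alpha+1$ when the helpers send stored symbols unchanged (\emph{optimal access}), and $k\le\log\alpha+1$ when the encoding matrices are diagonal. The first bound was refined in~\cite{BVK22}. Neither family reaches~\eqref{eq:wtb}.

For general codes, Goparaju, Tamo and Calderbank~\cite{GTC14} proved $k=O(r\ln^2\alpha)$. Alrabiah and Guruswami~\cite{AG19} improved this to
\begin{equation}\label{eq:ag}
k-1\le \frac{2\ln\alpha}{\ln\big(r^2/(r^2-r+1)\big)},
\end{equation}
which is the best published general bound that we know of. They conjectured that
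\begin{equation}\label{eq:conj}
k\le(r+1)\log\alpha+O(1).
\end{equation}
For $r=2$ the coefficient of $\log\alpha$ is about $4.82$ in~\eqref{eq:ag} and $3$ in~\eqref{eq:conj}. For $r=4$ the two coefficients are about $13.35$ and $5$. Ihringer~\cite{Ihr23} confirmed $k\le7$ for $r=2$ and $\alpha=4$.

\subsection{Contribution \& Outline}

We prove~\eqref{eq:conj} for uniform codes, with $1$ in place of $O(1)$. Unlike the two families treated in~\cite{TWB14}, this class contains the codes that attain~\eqref{eq:wtb}. For other codes the same inequality holds with an explicit defect term. We do not bound that term, so the paper falls short of the full conjecture, and for codes of large defect it does not improve on~\eqref{eq:ag}.

Two ideas come from earlier work. From~\cite{AG19} we take the decreasing chain of algebras that preserve more and more repair subspaces. From the diagonal bound of~\cite{TWB14} we take the entropy of a decomposition of $\F^\alpha$. In place of the dimension of an algebra, we track a potential that combines this entropy with the expansion of the blocks of the decomposition. On the Wang--Tamo--Bruck subspaces, the potential drops by exactly one per node.

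Section~\ref{sec:primer} sets up the chains and computes the potential on the basic example. Section~\ref{sec:block} proves the key inequality for a single block, and Section~\ref{sec:chain} derives the bound. Section~\ref{sec:subspace} shows that the bound does not pass to subspaces. Section~\ref{sec:conclusion} lists what remains open.

\section{Primer: Repair Chains}\label{sec:primer}

Let $V=\F^\alpha$. An \emph{algebra} means a subalgebra of $\End(V)$ that contains the identity $I$. For an algebra $\cA$ and a subspace $U$, we write $\cA U$ for the span of all vectors $au$ with $a\in\cA$ and $u\in U$.

\begin{definition}
A \emph{repair chain} of length $N$ consists of subspaces $H_1,\dots,H_N$ of $V$, each of dimension $\alpha/r$, and algebras $\cA_0\supseteq\cA_1\supseteq\dots\supseteq\cA_N$ such that, for every $t\in[N]$:
\begin{enumerate}
\item[(a)] $\cA_tH_t\subseteq H_t$;
\item[(b)] there are $\Phi_{t,1},\dots,\Phi_{t,r}\in\cA_{t-1}$ with
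\[
\Phi_{t,1}H_t+\dots+\Phi_{t,r}H_t=V.
\]
\end{enumerate}
\end{definition}

By counting dimensions, the sum in (b) is direct and each $\Phi_{t,j}$ is injective on $H_t$.

The next lemma is the standard reduction of~\cite{TWB14}. Its proof is recalled in the Appendix.

\begin{lemma}\label{lem:reduction}
Consider an $[n,k,d]$ MSR code. Let $H_i$, for $i\in[k-1]$, be the space of linear combinations that the first parity node sends when node $i$ is repaired from the other systematic nodes and the first $r$ parity nodes. Then $H_1,\dots,H_{k-1}$, in any order, are the subspaces of a repair chain.
\end{lemma}

We call any repair chain with these subspaces a \emph{chain of the code}. The order, the numbering of the nodes and the algebras may be chosen freely, and $\F$ may be replaced by an extension field. Two choices of algebras are always available: $\cA_t$ may be the algebra of all maps preserving $H_1,\dots,H_t$, or the algebra generated by the maps $\Phi_{i,j}$ with $i>t$.

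\begin{example}\label{ex:basic}
Let $V=\F^r$, with standard basis $\delta_1,\dots,\delta_r$ and matrix units $E_{ij}$. Put $H_t=\langle\delta_t\rangle$ for $t\le r$, and $H_{r+1}=\langle\delta_1+\dots+\delta_r\rangle$. Let $\cA_t$ consist of all maps preserving $H_1,\dots,H_t$. Then $\cA_r$ is the algebra of diagonal matrices, and $\cA_{r+1}=\F I$. Condition (b) holds with $\Phi_{t,j}=E_{jt}$ for $t\le r$, and with $\Phi_{r+1,j}=E_{jj}$. This is a chain of length $r+1$.

The algebras shrink in two different ways. In each of the first $r$ steps, one space $\cA_t\delta_j$ falls from dimension $r$ to dimension $1$. In the last step, the $r$ coordinate projections leave the algebra, so that $r$ blocks merge into one. A sharp potential must charge the same amount for both kinds of step.
\end{example}

\subsection{Expansion and Defect}

A \emph{system} in an algebra $\cA$ is a set $E$ of nonzero idempotents of $\cA$, with pairwise products zero, whose sum is $I$. It splits $V$ into \emph{blocks} $eV$ of dimension $m(e)$. A system $F$ \emph{refines} $E$ if each member of $E$ is a sum of members of $F$. A system is \emph{primitive} if it has no proper refinement in $\cA$. Every system has a primitive refinement.

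For $e\in E$, define the least and the greatest \emph{expansion} of its block:
\[
\us(e)=\min_{0\ne U\subseteq eV}\frac{\dim\cA U}{\dim U},\qquad
\os(e)=\max_{0\ne U\subseteq eV}\frac{\dim\cA U}{\dim U}.
\]
Both lie between $1$ and $\alpha$. The \emph{lower potential} is
\begin{equation}\label{eq:potential}
\uPsi(\cA,E)=\sum_{e\in E}\frac{m(e)}{\alpha}\Big(r\log\us(e)-\log m(e)\Big).
\end{equation}
The \emph{upper potential} $\oPsi(\cA,E)$ is defined in the same way, with $\os$ in place of $\us$.

\begin{definition}
The \emph{defect} of an algebra $\cA$ is
\[
\Delta(\cA)=\sum_{e\in E}\frac{m(e)}{\alpha}\log\frac{\os(e)}{\us(e)},
\]
where $E$ is a primitive system in $\cA$. The defect of a chain of length $N$ is $\sum_{t=1}^{N-1}\Delta(\cA_t)$.
\end{definition}

By the Krull--Schmidt theorem, any two primitive systems in $\cA$ are conjugate under an invertible element $a\in\cA$. Since $\cA aU=\cA U$, conjugation preserves expansions. Hence $\Delta(\cA)$ does not depend on $E$. For primitive $E$ we have
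\begin{equation}\label{eq:gap}
\oPsi(\cA,E)-\uPsi(\cA,E)=r\Delta(\cA).
\end{equation}

In Example~\ref{ex:basic}, use the system $\{E_{11},\dots,E_{rr}\}$ for $t\le r$ and the system $\{I\}$ for $t=r+1$. The two potentials then agree, and their successive values are $r,r-1,\dots,0,-1$.

\subsection{Uniform Algebras and Codes}

\begin{definition}
An algebra $\cA$ is \emph{uniform} if it has a system $E$ such that, for each $e\in E$, the evaluation map
\begin{equation}\label{eq:eval}
\cA e\otimes eV\to V,\qquad a\otimes v\mapsto av,
\end{equation}
is injective. A chain is uniform if $\cA_1,\dots,\cA_{N-1}$ are uniform. A code is uniform if it has a uniform chain.
\end{definition}

In words, linearly independent maps out of a block must produce independent copies of that block.

\begin{lemma}\label{lem:uniform}
A uniform algebra has defect zero. The following algebras are uniform:
\begin{enumerate}
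\item[(a)] any algebra containing all diagonal matrices;
\item[(b)] any split semisimple algebra;
\item[(c)] any tensor product of uniform algebras.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Suppose that~\eqref{eq:eval} is injective. Then $\dim\cA U=\dim(\cA e)\dim U$ for all $U\subseteq eV$, so $\us(e)=\os(e)$. Suppose further that $e=f+f'$, where $f$ and $f'$ are nonzero idempotents of $\cA$ with $ff'=f'f=0$. For $0\ne v\in f'V$, the nonzero tensor $f\otimes v$ would map to zero. Thus $E$ is primitive, and the defect is zero.

For (a), take the coordinate projections. An element of $\cA E_{jj}$ is determined by its value at $\delta_j$.

For (b), in a suitable basis $\cA=\bigoplus_i\End(\F^{s_i})\otimes I_{m_i}$. Take the idempotents $E_{jj}\otimes I_{m_i}$ in each summand. Then~\eqref{eq:eval} is the inclusion of $\F^{s_i}\otimes\F^{m_i}$ in $V$.

For (c), take the idempotents $e\otimes e'$. The map~\eqref{eq:eval} is then a tensor product of two injective maps.
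\end{IEEEproof}

Not every algebra is uniform. For example, the algebra spanned by $I$ and $E_{12}$ on $\F^2$ has a single block, with $\us=1$ and $\os=2$.

\begin{construction}\label{cons:tensor}
Take a chain on $V$ with $\cA_0=\End(V)$ and $\cA_N=\F I$, and let $T\ge1$. Its \emph{$T$-th power} is the following chain of length $TN$ on $V^{\otimes T}$. For $i\in[T]$ and $t\in[N]$, in lexicographic order, use the subspace and the algebra
\begin{gather*}
V^{\otimes(i-1)}\otimes H_t\otimes V^{\otimes(T-i)},\\
I^{\otimes(i-1)}\otimes\cA_t\otimes\End(V)^{\otimes(T-i)}.
\end{gather*}
The initial algebra is $\End(V^{\otimes T})$. Condition (b) holds with $\Phi_{t,j}$ acting on the $i$-th factor. By Lemma~\ref{lem:uniform}, a power of a uniform chain is uniform.
\end{construction}

The powers of Example~\ref{ex:basic} have as their subspaces the repair subspaces of~\cite{WTB12}; see also~\cite{AG19}. The Wang--Tamo--Bruck codes are therefore uniform. Optimal-access codes are uniform by Lemma~\ref{lem:uniform}(a), since diagonal matrices preserve coordinate subspaces. Codes with diagonal encoding matrices are uniform by Lemma~\ref{lem:uniform}(b), since the maps $\Phi_{i,j}$ in the Appendix are then diagonal.

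\section{The Bound for a Single Block}\label{sec:block}

We will read a chain backwards. When the algebra grows, a block may split into smaller blocks, and each of these may expand more than the original did. This section shows that the two gains together always suffice. We begin with a numerical inequality.

\begin{lemma}\label{lem:scalar}
Let $a$ range over a finite set with a distinguished element $b$. Suppose that $0\le\sigma_a\le1$, $w_a>0$ and $1\le x_a\le x_b$ for all $a$, and that
\[
\sigma_b=1,\qquad\sum_aw_a\le1,\qquad\sum_a\sigma_ax_a=r.
\]
Then
\[
\sum_a\sigma_a\Big(r\log x_a+\log\frac1{w_a}\Big)\ge r.
\]
\end{lemma}

\begin{IEEEproof}
Put $c=\sum_a\sigma_a$, so that $1\le c\le r$. Since $\sigma_b=1$, every $a$ satisfies
\[
x_a-1\le x_b-1\le\sum_{a'}\sigma_{a'}(x_{a'}-1)=r-c.
\]
If $c<r$, concavity of the logarithm on $[1,r-c+1]$ gives $\log x_a\ge\frac{x_a-1}{r-c}\log(r-c+1)$. Hence
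\begin{equation}\label{eq:first}
\sum_a\sigma_a\log x_a\ge\log(r-c+1).
\end{equation}
This also holds when $c=r$, because the right side is then zero. Next, $\sigma_a\le1$ and the log-sum inequality give
\begin{equation}\label{eq:second}
\sum_a\sigma_a\log\frac1{w_a}\ge\sum_a\sigma_a\log\frac{\sigma_a}{w_a}\ge c\log c.
\end{equation}

By~\eqref{eq:first} and~\eqref{eq:second}, it remains to show that
\[
h(c)=r\ln(r+1-c)+c\ln c-r\ln r
\]
is nonnegative on $[1,r]$. We have $h(1)=h'(1)=h(r)=0$. The second derivative
\[
h''(c)=\frac1c-\frac{r}{(r+1-c)^2}
\]
is strictly decreasing, positive at $1$ and negative at $r$. Let $c_0$ be its zero. On $[1,c_0]$, the function $h$ is convex and starts with value and slope zero, so it is nonnegative. On $[c_0,r]$, it is concave and nonnegative at both ends.
\end{IEEEproof}

The endpoints $c=1$ and $c=r$ correspond to the two kinds of step in Example~\ref{ex:basic}. The next lemma reduces an arbitrary step to Lemma~\ref{lem:scalar}.

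\begin{lemma}\label{lem:block}
Let $Y=Y_1\oplus\dots\oplus Y_p$, with projections $\pi_a$ and dimensions $m=\dim Y$ and $m_a=\dim Y_a\ge1$. Let $x_1,\dots,x_p\ge1$ be real numbers. Suppose that a subspace $K\subseteq Y$ satisfies
\begin{equation}\label{eq:hall}
r\dim U\le\sum_ax_a\dim\pi_aU\quad\text{for all }U\subseteq K.
\end{equation}
Then
\begin{equation}\label{eq:blockbound}
\sum_am_a\Big(r\log x_a+\log\frac m{m_a}\Big)\ge r\dim K.
\end{equation}
\end{lemma}

\begin{IEEEproof}
\emph{Part 1: An echelon form for $K$.} Number the blocks so that $x_1\le\dots\le x_p$. Define
\[
P_b=\pi_b\big(K\cap(Y_1\oplus\dots\oplus Y_b)\big),\qquad\kappa_b=\dim P_b.
\]
Then $\sum_b\kappa_b=\dim K$. Choose $Q_b$ with $Y_b=P_b\oplus Q_b$, and put $q_b=m_b-\kappa_b$.

The last nonzero component of any nonzero vector of $K$ lies in the corresponding $P_b$. The projection of $K$ to $\bigoplus_bP_b$ along $\bigoplus_bQ_b$ is therefore injective, and by dimension it is an isomorphism. Let $U_b\subseteq K$ be the preimage of $P_b$. The last nonzero component of a nonzero vector of $U_b$ must lie in $P_b$, so
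\[
U_b\subseteq Q_1\oplus\dots\oplus Q_{b-1}\oplus P_b.
\]

For $J\subseteq[p]$, let $U_J=\bigoplus_{b\in J}U_b$, and put
\[
\nu_a(J)=\min\Big\{q_a,\sum_{b\in J,\ b>a}\kappa_b\Big\}.
\]
The dimension of $\pi_aU_J$ is at most $\kappa_a+\nu_a(J)$ if $a\in J$, and at most $\nu_a(J)$ otherwise. Applying~\eqref{eq:hall} to $U_J$ gives
\begin{equation}\label{eq:cut}
\sum_{b\in J}(r-x_b)\kappa_b\le\sum_ax_a\nu_a(J).
\end{equation}

\emph{Part 2: Sharing out the blocks.} Let $B=\{b:\kappa_b>0,\ x_b<r\}$. Form a network with a source, a sink, a vertex for each $b\in B$, and a vertex $a'$ for each $a\in[p]$. The edges are:
\begin{itemize}
\item from the source to $b$, of capacity $(r-x_b)\kappa_b$;
\item from $b$ to $a'$ whenever $a<b$, of capacity $x_a\kappa_b$;
\item from $a'$ to the sink, of capacity $x_aq_a$.
\end{itemize}
Consider a cut, and let $J$ be the set of $b\in B$ on the source side. Whichever side $a'$ lies on, the cut edges at $a'$ have total capacity at least $x_a\nu_a(J)$. The cut also contains the edges from the source to $B\setminus J$. By~\eqref{eq:cut}, its capacity is at least $\sum_{b\in B}(r-x_b)\kappa_b$.

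By the max-flow min-cut theorem, some flow saturates every edge leaving the source. Write its value on the edge from $b$ to $a'$ as $\sigma_{ab}x_a\kappa_b$, where $0\le\sigma_{ab}\le1$. Set $\sigma_{bb}=1$ for all $b\in[p]$, and set all remaining $\sigma_{ab}$ to zero. Flow conservation and the capacities at the sink give
\begin{align}
\sum_{a\le b}\sigma_{ab}x_a&=r&&\text{for }b\in B,\label{eq:demand}\\
\sum_b\sigma_{ab}\kappa_b&\le\kappa_a+q_a=m_a&&\text{for }a\in[p].\label{eq:supply}
\end{align}

\emph{Part 3: Adding up.} Put $g_a=r\log x_a+\log(m/m_a)$, which is nonnegative. By~\eqref{eq:supply},
\[
\sum_am_ag_a\ge\sum_b\kappa_b\sum_{a\le b}\sigma_{ab}g_a.
\]
Fix $b$ with $\kappa_b>0$. If $x_b\ge r$, the inner sum is at least $g_b\ge r$. Otherwise $b\in B$. Then~\eqref{eq:demand} and Lemma~\ref{lem:scalar}, with $w_a=m_a/m$, again show that the inner sum is at least $r$. Since $\sum_b\kappa_b=\dim K$, this proves~\eqref{eq:blockbound}.
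\end{IEEEproof}

\section{The Bound for Any Chain}\label{sec:chain}

We now apply Lemma~\ref{lem:block} to all blocks at once.

\begin{lemma}\label{lem:step}
In a repair chain, fix $t\in[N]$. Let $E$ be a system in $\cA_t$, and let $F$ be a system in $\cA_{t-1}$ that refines $E$. Then
\[
\oPsi(\cA_{t-1},F)\ge\uPsi(\cA_t,E)+1.
\]
\end{lemma}

\begin{IEEEproof}
Write $\cA=\cA_{t-1}$, $\cB=\cA_t$ and $H=H_t$. Since $\cB$ preserves $H$, we have $H=\bigoplus_{e\in E}eH$.

Fix $e\in E$, and write $e=f_1+\dots+f_p$ with $f_a\in F$. Put $Y=eV$, $Y_a=f_aV$ and $K=eH$. Let $s=\us(e)$, computed in $\cB$, and $s_a=\os(f_a)$, computed in $\cA$. Because $Y_a\subseteq Y$ and $\cB\subseteq\cA$, we have $s_a\ge s$.

Let $U\subseteq K$. The space $\cB U$ lies in $H$ and has dimension at least $s\dim U$. Its images under $\Phi_{t,1},\dots,\Phi_{t,r}$ are independent copies of it, and they lie in $\cA U$. Hence
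\[
\dim\cA U\ge rs\dim U.
\]
On the other hand, $U\subseteq\bigoplus_af_aU$, so
\[
\dim\cA U\le\sum_as_a\dim f_aU.
\]
Thus~\eqref{eq:hall} holds with $x_a=s_a/s\ge1$. Lemma~\ref{lem:block} gives
\begin{multline*}
\sum_am(f_a)\big(r\log s_a-\log m(f_a)\big)\\
\ge m(e)\big(r\log s-\log m(e)\big)+r\dim eH.
\end{multline*}
Sum over $e\in E$ and divide by $\alpha$. The last terms contribute $r\dim H/\alpha=1$.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Over any field, a repair chain of length $N$ and defect $\Delta$ satisfies
\[
N\le(r+1)\log\alpha+r\Delta.
\]
Consequently, an $[n,k,d]$ MSR code with a chain of defect $\Delta$ satisfies
\[
k\le(r+1)\log\alpha+1+r\Delta.
\]
\end{theorem}

\begin{IEEEproof}
Put $E_N=\{I\}$. For $t=N,\dots,1$, let $E_{t-1}$ be a primitive refinement of $E_t$ in $\cA_{t-1}$. Add the $N$ inequalities of Lemma~\ref{lem:step}, using~\eqref{eq:gap} for $t=1,\dots,N-1$. This gives
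\[
\oPsi(\cA_0,E_0)\ge\uPsi(\cA_N,E_N)+N-r\Delta.
\]
All expansions lie between $1$ and $\alpha$, and all blocks have dimension at least $1$. Hence $\oPsi(\cA_0,E_0)\le r\log\alpha$ and $\uPsi(\cA_N,E_N)\ge-\log\alpha$. This proves the first claim. The second follows with $N=k-1$.
\end{IEEEproof}

\begin{corollary}\label{cor:uniform}
Every uniform $[n,k,d]$ MSR code satisfies
\[
\alpha\ge r^{(k-1)/(r+1)}.
\]
For $\alpha=r^T$ and a sufficiently large field, the largest $k$ for which a uniform $[k+r,k,k+r-1]$ MSR code exists is either $(r+1)T$ or $(r+1)T+1$.
\end{corollary}

\begin{IEEEproof}
The bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:uniform}. The codes of~\cite{WTB12} have $k=(r+1)T$ over sufficiently large fields, and they are uniform by Construction~\ref{cons:tensor}.
\end{IEEEproof}

\emph{Remark:} Theorem~\ref{thm:main} also constrains any counterexample to~\eqref{eq:conj}. If a code has $k=(r+1)\log\alpha+1+u$ with $u>0$, then every one of its chains has defect at least $u/r$, whatever the order of the nodes and the choice of algebras.

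\section{The Bound Fails for Subspaces}\label{sec:subspace}

The proof of Theorem~\ref{thm:main} only ever passes from a block to a direct summand of it. When an algebra is not uniform, one would like to pass to kernels and images of its elements as well. That calls for a version of the bound for arbitrary subspaces.

For a nonzero subspace $Y\subseteq V$, define
\[
\mu(Y)=\sum_{t=1}^N\frac{\dim(Y\cap H_t)}{\dim Y}.
\]
Then $\mu(V)=N/r$. For uniform chains, Theorem~\ref{thm:main} says that $r\mu(V)\le(r+1)\log\alpha$. We show that this fails for other subspaces, even in uniform chains that attain equality.

The idea is to keep the first $r$ steps of Example~\ref{ex:basic} on every digit, but to perform the merging steps in a different system of coordinates. Those coordinates come from the tiling of a Hamming space by translates of the set of unit vectors, as in the Hamming code.

\begin{construction}\label{cons:twisted}
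Let $L\ge1$, $G=\Z_r^L$ and $M=r^L$. Let $\Omega=\Z_r^G$ be the set of words whose $M$ digits are indexed by $G$. Put $V=\F^\Omega$, so that $\log\alpha=M$.

Let $\epsilon_g\in\Omega$ be the unit word at position $g$, and let
\[
C=\Big\{x\in\Omega:\sum_{g\in G}x_g\,g=0\Big\}.
\]
The map $(c,g)\mapsto c+\epsilon_g$ is a bijection from $C\times G$ to $\Omega$, because $g$ can be recovered as the sum above. Fix any bijection from $C$ to $\Z_r^{M-L}$. Each word then has $M$ \emph{new digits}, of which the last $L$ are the entries of $g$. Accordingly, $V=\F^C\otimes\F^G$.

The chain has two stages.
\begin{enumerate}
\item For $g\in G$ and $a\in\Z_r$, in any order, take the span $H_{g,a}$ of the basis vectors $\delta_x$ with $x_g=a$. The algebra consists of all maps preserving the subspaces listed so far.
\item For $t=1,\dots,M$, take the space $H'_t$ of functions on $\Omega$ that do not depend on the $t$-th new digit. The algebra consists of the diagonal matrices whose entries depend only on the new digits after the $t$-th.
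\end{enumerate}
\end{construction}

This is a repair chain. For $H_{g,a}$, condition (b) holds with the matrix units $E_{a'a}$, for $a'\in\Z_r$, acting on digit $g$. These preserve every other subspace of the first stage. For $H'_t$, it holds with multiplication by the indicator functions of the $r$ values of the $t$-th new digit.

The chain has length $(r+1)M=(r+1)\log\alpha$. It starts at $\End(V)$ and ends at $\F I$. It is uniform, by Lemma~\ref{lem:uniform}(a) in the first stage and by Lemma~\ref{lem:uniform}(b) in the second.

\begin{theorem}\label{thm:subspace}
For every $r\ge2$ there is $\varepsilon>0$ with the following property. Over every field, there are uniform chains with arbitrarily large $\alpha$ and length $(r+1)\log\alpha$ in which some subspace $Y$ satisfies
\[
r\mu(Y)\ge(r+1+\varepsilon)\log\alpha.
\]
\end{theorem}

\begin{IEEEproof}
\emph{Part 1: The subspace.} Use Construction~\ref{cons:twisted}. Choose a basis $u_0,\dots,u_{r-1}$ of $\F^{\Z_r}$ in which $u_0$ is the constant function $1$. The tensor products of $L$ of these vectors form a basis of $\F^G$. Let $W$ be the span of the products in which $u_0$ occurs at least $L/r$ times; this is a code of Reed--Muller type. Put $Y=\F^C\otimes W$.

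Let $\xi$ be a binomial random variable with parameters $L$ and $1/r$. Put $\eta=\xi-L/r$, $\eta_+=\max\{\eta,0\}$ and $\rho=\Pr(\eta\ge0)$. Then $\dim W=\rho M$.

\emph{Part 2: The first stage.} Fix $g\in G$ and $c\in C$. For $h\ne g$, the word $c+\epsilon_h$ has digit $c_g$ at position $g$. Hence $H_{g,c_g}$ contains $\delta_c\otimes w$ for every $w\in W$ with $w(g)=0$. It follows that
\[
\sum_{a\in\Z_r}\dim(Y\cap H_{g,a})\ge|C|(\dim W-1).
\]
Summing over $g$, the first stage contributes at least $M-M/\dim W=M-1/\rho$ to $\mu(Y)$.

\emph{Part 3: The second stage.} Each of the first $M-L$ new digits belongs to the factor $\F^C$, and contributes exactly $1/r$. The subspace for each of the last $L$ new digits contains $\F^C\otimes w$ for every basis product $w$ with $u_0$ in that position. These $L$ subspaces therefore contribute at least
\[
\E[\xi\mid\eta\ge0]=\frac Lr+\frac{\E\eta_+}{\rho}.
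\]
Adding the contributions gives
\begin{equation}\label{eq:excess}
r\mu(Y)\ge(r+1)M+\frac{r(\E\eta_+-1)}{\rho}.
\end{equation}

\emph{Part 4: Amplification.} The variables $\eta/\sqrt L$ have bounded second moments. By the central limit theorem, $\E\eta_+/\sqrt L$ therefore tends to a positive limit. Fix $L$ with $\E\eta_+>1$; for $r=2$, one may take $L=25$. Put $\varepsilon=r(\E\eta_+-1)/(\rho M)$. Then~\eqref{eq:excess} is the required inequality.

Finally, take the $T$-th power of the chain, with the subspace $Y^{\otimes T}$. Both $\mu$ and $\log\alpha$ are multiplied by $T$, and the chain remains uniform.
\end{IEEEproof}

Theorem~\ref{thm:subspace} is a statement about chains, and we do not claim that these chains come from codes. In a code, the maps $\Phi_{t,j}$ also preserve the later subspaces $H_{t+1},\dots,H_N$. Neither our proof nor that of~\cite{AG19} uses this fact. The theorem shows that an argument which works for all chains and all subspaces cannot yield the constant $r+1$.

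\section{Conclusion}\label{sec:conclusion}

We have determined the sub-packetization exponent of uniform MSR codes for every repair degree. Among such codes, the construction of Wang, Tamo and Bruck is optimal to within one node.

The main open problem is to remove the defect from Theorem~\ref{thm:main}, which would prove~\eqref{eq:conj}. We do not know whether this is possible for all repair chains. By Theorem~\ref{thm:subspace}, an induction over arbitrary subspaces would have to use more than the chain conditions, such as the freedom to reorder the nodes of a code. A second question is whether every MSR code can be replaced by a uniform one with the same $r$ and $k$, at the cost of a factor $2^{o(k)}$ in $\alpha$. By Corollary~\ref{cor:uniform}, this would settle the exponent for all linear codes.

\appendix[From Codes to Chains]

\begin{IEEEproof}[Proof of Lemma~\ref{lem:reduction}]
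Discard all but the first $r$ parity nodes. What remains is a $[k+r,k,k+r-1]$ MSR code. Write its parity nodes as $\mathbf{x}_{k+j}=\sum_{l=1}^kA_{j,l}\mathbf{x}_l$, for $j\in[r]$. Each $A_{j,l}$ is invertible by the MDS property.

Let $S^i_l$ be the row space of the matrix that node $l$ applies when node $i$ is repaired. The interference alignment conditions \cite[Lemma~1]{GFV16} state that these spaces have dimension $\alpha/r$ and satisfy
\begin{gather}
S^i_{k+1}A_{1,i}\oplus\dots\oplus S^i_{k+r}A_{r,i}=\F^\alpha,\label{eq:signal}\\
S^i_{k+j}A_{j,l}=S^i_l\quad\text{for }j\in[r],\ l\in[k]\setminus\{i\}.\label{eq:align}
\end{gather}

For $i,l\in[k-1]$ and $j\in[r]$, put
\[
H_i=S^i_{k+1},\qquad\Phi_{l,j}=A_{1,k}A_{j,k}^{-1}A_{j,l}A_{1,l}^{-1}.
\]
Equation~\eqref{eq:align} for node $k$ gives $H_iA_{1,k}A_{j,k}^{-1}=S^i_{k+j}$. Hence
\[
H_i\Phi_{l,j}=S^i_{k+j}A_{j,l}A_{1,l}^{-1}.
\]
For $l\ne i$, this equals $S^i_lA_{1,l}^{-1}=H_i$, by~\eqref{eq:align}. For $l=i$, these $r$ spaces sum to $\F^\alpha$, by~\eqref{eq:signal}.

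Transpose, so that the maps act on column vectors. List the subspaces in any order, and let $\cA_t$ be the algebra of all maps preserving the first $t$ of them. Both conditions of a repair chain then hold.
\end{IEEEproof}

\end{document}
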